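# Canonical Fano threefolds of degree greater than 64

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are exactly six Fano threefolds with canonical singularities and anticanonical degree greater than 64. Their degrees are 72, 72, 70, 200/3, 133/2 and 66. We also prove that the only Fano threefolds with terminal singularities and degree greater than 62 are $\mathbb P^3$ and $\mathbb P(1,1,1,2)$. Neither theorem makes any assumption on the Picard number, the Gorenstein index or $\mathbb Q$-factoriality.

## 1. Introduction

We work over $\mathbb C$. A *Fano threefold* is a normal projective threefold $X$ with $-K_X$ ample. Its *degree* is $v(X)=(-K_X)^3$. Smooth Fano threefolds have degree at most 64. The problem of bounding the degree of singular Fano threefolds, and of finding those of largest degree, goes back to Fano and Iskovskikh.

### Previous results

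* **Gorenstein canonical singularities.** Prokhorov [Pr1] proved $v\le72$, with equality only for $\mathbb P(1,1,1,3)$ and $\mathbb P(1,1,4,6)$. Karzhemanov [Ka1] showed that there are just two others with $v>64$, denoted $X_{70}$ and $X_{66}$.
* **Arbitrary canonical singularities.** Jiang, Liu and Liu [JLL] extended the bound 72 and its equality case to $\mathbb Q$-factorial threefolds of Picard number one. Jiang, Zhang and Zou [JZZ] removed both hypotheses.
* **Non-Gorenstein canonical singularities.** Li [Li] proved $v\le200/3$ for $\mathbb Q$-factorial threefolds of Picard number one. In the equality case he showed that the Fano index is 2, 4 or 10.
* **Terminal singularities.** In the Gorenstein case $v\le64$ by Namikawa's smoothing theorem [Na], with equality only for $\mathbb P^3$ (see [Ka2]). In the non-Gorenstein, $\mathbb Q$-factorial, Picard number one case, Prokhorov [Pr2] proved $v\le125/2$, with equality only for $\mathbb P(1,1,1,2)$.

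### New results

**Theorem A.** *Up to isomorphism, the Fano threefolds with canonical singularities and degree greater than 64 are the following six.*

| $X$ | degree | Gorenstein | construction |
|---|---|---|---|
| $\mathbb P(1,1,1,3)$ | 72 | yes | |
| $\mathbb P(1,1,4,6)$ | 72 | yes | |
| $X_{70}$ | 70 | yes | anticanonical projection of $\mathbb P(1,1,4,6)$ from a general point of its singular line |
| $\mathbb P(1,1,3,5)$ | 200/3 | no | |
| $X_{133/2}$ | 133/2 | no | Kawamata blow-up of the $\frac13(1,1,2)$ point of $\mathbb P(1,1,3,5)$ |
| $X_{66}$ | 66 | yes | anticanonical model of the blow-up of the $\frac12(1,1,1)$ point of $X_{133/2}$ |

In particular, every non-Gorenstein canonical Fano threefold has $v\le 200/3$, with equality only for $\mathbb P(1,1,3,5)$. The equality statement is new even in Picard number one.

**Theorem B.** *A Fano threefold with terminal singularities and degree greater than 62 is $\mathbb P^3$ or $\mathbb P(1,1,1,2)$. Hence every terminal Fano threefold has $v\le64$, and every non-Gorenstein one has $v\le125/2$.*

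The value 62 is attained by $\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(2))$.

### Method

We use the strategy of [Li], which builds on [JLL, JL]. It combines a Kawamata–Miyaoka inequality with Riemann–Roch and a two-ray game starting from a crepant divisor. Here we play the game first. It produces a pencil of small degree, which strengthens the Kawamata–Miyaoka inequality and leaves very few numerical cases (§4).

To treat arbitrary Picard number we order Fano threefolds by inclusion of anticanonical rings (§2). The reduction to Picard number one above degree 64 is due to [JZZ]. In §3 we reprove it and lower the threshold to 54 for terminal threefolds. In §§5–6 we find all threefolds of large degree lying below those of Picard number one.

We use standard results of the minimal model program [KM, BCHM, HK]. Discrepancies are written $a(G,X)$. A divisor is *movable* if some multiple has no fixed components.

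## 2. Comparing anticanonical rings

Let $V$ be a normal projective threefold with $K_V$ $\mathbb Q$-Cartier. Put $R_k(V)=H^0(V,-kK_V)$ and $R(V)=\bigoplus_{k\ge0}R_k(V)$. We regard $R_k(V)$ as a subspace of $(\bigwedge^3\operatorname{Der}\mathbb C(V))^{\otimes k}$, so the rings of birational varieties can be compared.

For a prime divisor $G$ over $V$ and $0\ne s\in R_k(V)$, let $\operatorname{ord}_G s$ be the order of $s$ on a model where $G$ is a divisor. Then
$$\operatorname{ord}_G s=\operatorname{ord}_G(\operatorname{div}_V s)-k\,a(G,V)\ \ge\ -k\,a(G,V).\tag{1}$$
Equality holds for general $s$ if $-kK_V$ is Cartier and free.

Let $X$ be a canonical Fano threefold. Write $X\preceq V$ if the function fields are identified so that $R(X)\subseteq R(V)$.

**Lemma 2.1.** *Suppose $X\preceq V$.*

1. *$0\le a(G,X)\le a(G,V)$ for all $G$. In particular $V$ is canonical.*
2. *If $R(X)\neq R(V)$, some prime divisor $G\subset X$ has $a(G,V)>0$.*
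3. *If $V$ is Fano, then $v(X)\le v(V)$, with equality only if $R(X)=R(V)$.*
4. *If $V$ is Fano and $X$ is terminal, then $V$ is terminal.*

*Proof.* (1) Apply formula (1) to a general $s\in R_k(X)$ with $k$ sufficiently divisible.

(2) Otherwise every element of $R(V)$ is regular along every prime divisor of $X$, by formula (1).

(3) Let $M$ and $L$ be the pullbacks of $-K_X$ and $-K_V$ to a common resolution. Both are nef, and $B=L-M=\sum(a(G,V)-a(G,X))G$ is effective. Hence $L^3\ge LM^2=M^3+M^2B$. If the rings differ, then $M^2B>0$ by (2).

(4) Suppose $a(G,V)=0$. Then $a(G,X)=0$, so $G$ is a divisor on $X$. Take $k$ sufficiently divisible and $s_0\in R_k(X)$ with $\operatorname{ord}_Gs_0=0$. By formula (1), $s_0$ does not vanish at the generic point of the centre of $G$ on $V$. The functions $s/s_0$, for $s\in R_k(X)$, are therefore regular there. Their residues generate $\mathbb C(G)$, so the centre is a surface. ∎

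A *model of $X$* will mean a $\mathbb Q$-factorial projective threefold $V$ obtained by a birational contraction from a $\mathbb Q$-factorial terminalization of $X$. The following facts are standard (see [JZZ, §3]).

* We have $X\preceq V$, and $-K_V$ is big and movable.
* $V$ is of Fano type, hence a Mori dream space.
* Some small $\mathbb Q$-factorial modification $V^+$ of $V$ has $-K_{V^+}$ nef.
* $W=\operatorname{Proj}R(V)$ is a canonical Fano threefold with $R(W)=R(V)$.

If $X$ is terminal, then every model $V$ is terminal. Indeed, $W$ is terminal by Lemma 2.1(4), we have $W\preceq V$, and a divisor exceptional over $V$ is exceptional over $W$.

## 3. Reduction to Picard number one

For a divisor $D$ on a model $V$, put $\delta(D)=K_{V^+}^2\cdot D^+$, where $D^+$ is its transform on $V^+$. The function $\delta$ is linear and unchanged by small modifications. Also $v(X)\le\delta(-K_V)$.

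**Lemma 3.1.** *Let $V$ be a model of $X$, and let $f\colon V\to S$ be a fibration with connected fibres.*

1. *If $S=\mathbb P^1$, a general fibre $F$ is a Du Val weak del Pezzo surface, and $\delta(F)\le K_F^2\le9$.*
2. *Suppose $f$ is a Mori fibre space over a surface with $\rho(S)=1$. Let $C$ be a general member of a very ample system on $S$, and $T=f^*C$. Let $n+2$ be the Picard number of the minimal resolution of $T$. Then $\delta(T)\le-4K_S\cdot C-n$.*
3. *In case (2), there is a prime divisor $F$, pulled back from $S$ and moving in a pencil, with $\delta(F)\le12$ if $S=\mathbb P^2$ and $\delta(F)\le8$ otherwise.*

*Proof.* Let $T$ be a general fibre in (1), or as stated in (2). It has Du Val singularities by Bertini. It contains no curve of the stable base locus of $-K_V$, so $-K_V|_T$ is nef.

On a common resolution, the pullback of $-K_V$ exceeds that of $-K_{V^+}$ by an effective exceptional divisor. Restricting both to the pullback of $T$, where both are nef, gives $\delta(T)\le K_V^2\cdot T$. This proves (1).

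In (2), $K_V|_T=K_{T/C}+f^*K_S|_T$ and $K_{T/C}^2=-n$. Thus $K_V^2\cdot T=-n-4K_S\cdot C$.

By linearity, $\delta(f^*C)\le-4K_S\cdot C$ for every curve $C\subset S$. If $S=\mathbb P^2$, take a general line. Otherwise the minimal resolution of the rational surface $S$ has a $\mathbb P^1$-fibration, and the image $C$ of its general fibre has $-K_S\cdot C\le2$. ∎

The first case of the next proposition is [JZZ, Remark 1.2(2)]. The contraction of non-movable divisors comes from that paper, and the count for $\rho=2$ follows [Lai, JZZ].

**Proposition 3.2.** *Let $X$ be a Fano threefold that is either canonical with $v(X)>64$ or terminal with $v(X)>54$. Then $X\preceq W$ for a $\mathbb Q$-factorial canonical Fano threefold $W$ with $\rho(W)=1$.*

*Proof.* Choose a model $V$ of smallest Picard number. If a prime divisor $D$ were not movable, the $D$-MMP would contract it. So $\operatorname{Eff}(V)=\operatorname{Mov}(V)$. If $\rho(V)=1$, take $W=V$.

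Otherwise each facet of $\operatorname{Eff}(V)$ defines a Mori fibre space on a small modification of $V$. We show that $\delta(-K_V)\le64$, and that $\delta(-K_V)\le54$ if $X$ is terminal. This is a contradiction.

*Case $\rho(V)=2$.* There are two Mori fibre spaces $f_i\colon V_i\to S_i$. Let $F_i$ be the divisors of Lemma 3.1(1) or (3), and write $-K_V\equiv t_1F_1+t_2F_2$ with $t_i>0$. Restricting to a general fibre of $f_1$ gives:

| general fibre of $f_1$ | $\delta(F_1)\le$ | $t_2\le$ |
|---|---|---|
| $\mathbb P^1$ | 12 | 2 |
| smooth surface | 9 | 3 |
| singular surface | 8 | 4 |

In the first two rows, intersect with a curve in the fibre of anticanonical degree 2 or 3. The divisor $F_2$ has positive integral degree on it.

In the last row, $K_{F_1}^2\le 8$, and $F_2|_{F_1}$ contains a moving curve $C$. So $t_2\le K_{F_1}^2/(-K_{F_1}\cdot C)$. Adjunction and the Hodge index theorem on the minimal resolution show that $-K_{F_1}\cdot C\ge2$ unless $K_{F_1}^2=1$.

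The same table holds with the indices exchanged. Hence $t_1\delta(F_1)+t_2\delta(F_2)\le64$. If $X$ is terminal, the last row cannot occur and the bound is 54.

*Case $\rho(V)\ge3$.* Each facet gives a conic bundle $f\colon V'\to S$ with $\rho(S)=\rho(V)-1\ge2$. The surface $S$ has no negative curve, since its pullback would not be movable. Every extremal contraction of $S$ is therefore onto $\mathbb P^1$. So $\rho(S)=2$, and $\operatorname{Eff}(S)$ is spanned by the fibres of two fibrations.

Thus $\rho(V)=3$, and every extremal ray of $\operatorname{Eff}(V)$ is spanned by a fibre as in Lemma 3.1(1). Write $-K_V\equiv\sum_{i=1}^3t_iF_i$ with such fibres $F_i$ and $t_i\ge0$.

For each $i$, choose a facet not containing $F_i$, and let $\ell$ be a general fibre of its conic bundle. Then $F_i\cdot\ell\ge1$ and $-K\cdot\ell=2$, so $t_i\le2$. Hence $\delta(-K_V)\le3\cdot2\cdot9=54$. ∎

## 4. The maximal threefolds

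This section proves the following.

**Proposition 4.1.** *If $X$ is a canonical Fano threefold with $v(X)>64$, then $X\preceq P$ for one of $P=\mathbb P(1,1,1,3)$, $\mathbb P(1,1,4,6)$, $\mathbb P(1,1,3,5)$.*

Choose $W$ as in Proposition 3.2 with $v=v(W)$ as large as possible. This is possible because canonical Fano threefolds have only finitely many degrees [KMMT].

By [JLL, Theorem 1.1], $v\le72$, with equality only for the first two spaces. So **assume $64<v<72$**. We must show that $W\cong\mathbb P(1,1,3,5)$.

A nonzero torsion class in $\operatorname{Cl}(W)$ would give a quasi-étale cover that is a canonical Fano threefold of degree above 128. This contradicts [JZZ]. Hence $\operatorname{Cl}(W)=\mathbb ZA$ with $A$ ample, and $-K_W\sim qA$ for some $q$.

### 4.1. Quoted numerical results

Let $\{(r_i,b_i)\}$ be Reid's basket of $W$, and let $r=\operatorname{lcm}(r_i)$ be the Gorenstein index.

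Along a curve $C\subset\operatorname{Sing}W$ the transverse singularity is Du Val. Let $e_C-1$ be the rank of its Dynkin diagram. Let $g_C$ and $j_C$ be the orders of its local fundamental group and class group. One has $j_C-1/j_C\le e_C-1/g_C$. Put
$$\sigma=\sum_i\Big(r_i-\frac1{r_i}\Big),\qquad \kappa=\sum_C\Big(e_C-\frac1{g_C}\Big)(-K_W\cdot C),\qquad \gamma=\hat c_2(W)\cdot c_1(W),$$
where $\hat c_2$ is the orbifold Chern class.

**(N1)** [Re, (10.3)], [JLL, Theorem 4.6]. We have $\sigma+\kappa=24-\gamma$ and $v-\sum b_i(r_i-b_i)/r_i\in2\mathbb Z$.

**(N2)** [JLL, Theorem 4.2]. Let $J$ be the least positive integer with $JA$ Cartier in codimension 2, so $J\mid\operatorname{lcm}(j_C)$. Then $N=rv$ is an integer, $q\mid N$, and $q^2\mid JN$.

**(N3)** [JLL, Proposition 3.6]. A rank one subsheaf of $T_W$ with first Chern class $kA$ has $k\le q/2$. Equivalently, $H^0(W_{\rm reg},\Omega^2(kA))=0$ for $k<q/2$.

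**(N4)** (Kawamata–Miyaoka inequality: [JLL, Theorem 3.8], in the refined form stated in [JL, §2].) Either $\gamma\ge5v/16$, or $T_W$ has a torsion-free rank one quotient with first Chern class $jA$ such that $\theta=j/q\in(0,\frac13)$ and
$$\gamma\ge\varphi(\theta)\,v,\qquad\varphi(\theta)=\tfrac14+\tfrac\theta2-\theta^2.$$
In particular $\gamma>v/4$.

**(N5)** (Riemann–Roch: [JL, formula (1.1)].) For $0<k<q$,
$$h^0(kA)=2+\frac{k^2v}{2q^2}-\beta_k,\qquad \beta_k=\sum_C(-K_W\cdot C)\big(-c_C(kA)\big)+\sum_i\frac{n_{i,k}(r_i-n_{i,k})}{2r_i}.$$
Here $0\le n_{i,k}<r_i$, and $c_C$ is Reid's correction term for the transverse Du Val singularity.

By [Re, §9], the number $-c_C$ is nonnegative. It is at most $(n+1)/8$ for type $A_n$, at most $n/8$ for $D_n$, and at most $2/3$, $3/4$, $0$ for $E_6,E_7,E_8$. In every case $-c_C\le e_C/8\le(e_C-1/g_C)/6$. Similarly $r_i/8\le(r_i-1/r_i)/6$. Therefore
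$$0\le\beta_k\le\frac{\sigma+\kappa}6=\frac{24-\gamma}6.\tag{2}$$

### 4.2. A pencil of small degree

**Lemma 4.2.** *There is a Weil divisor $H$ on $W$ with $h^0(H)\ge2$ and $K_W^2\cdot H\le9$.*

*Proof.* By [Na, Pr2], $W$ is not terminal. Let $\widetilde W\to W$ be a $\mathbb Q$-factorial extraction of a single crepant divisor $G$, and run the $K$-MMP on $\widetilde W$. After flips we reach a model $V$ of $W$ with either a divisorial contraction or a Mori fibration.

Suppose $V\to W'$ is divisorial. Then $W'$ is a $\mathbb Q$-factorial canonical Fano threefold with $\rho(W')=1$ and $W\preceq W'$. The contracted divisor has discrepancy zero over $W$ and positive discrepancy over $W'$, so $R(W)\ne R(W')$. Lemma 2.1(3) contradicts the maximality of $v$.

So we have a Mori fibre space $f\colon V\to S$. We may take $V^+=\widetilde W$, so $\delta(D)$ is the degree with respect to $K_W^2$ of the image of $D$ on $W$. Lemma 3.1 now gives $H$ unless $S=\mathbb P^2$. We exclude that case.

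Let $T$ be the preimage of a general line, $H$ its image on $W$, and $\ell$ a general fibre. The divisor $G$ is not movable, so it is not a pullback from $S$. Write
$$-K_V\equiv\lambda G+\tau T,\qquad\lambda=2/(G\cdot\ell).$$
Then $-K_W\equiv\tau H$ and $64<v=\tau\delta(T)\le\tau(12-n)$, with $n$ as in Lemma 3.1. In particular $\tau>16/3$.

We claim that $\tau\ge6$. This is clear if $n\ge2$. If $n\le1$, the minimal resolution of $T$ has no $(-2)$-curve in a fibre. So $T$ is smooth, and it is either a Hirzebruch surface $\mathbb F_e$ or a one-point blow-up of one. The curve $G|_T$ is reduced, and
$$-K_T\equiv\lambda G|_T+(\tau-1)\ell.$$
Push this forward to $\mathbb F_e$ and intersect with the minimal section. We get $2-e\ge-\lambda e+\tau-1$, that is, $\tau\le3+(\lambda-1)e$. Hence $\lambda>1$, so $G\cdot\ell=1$ and $\lambda=2$. Then $\tau-1=(-K_T-2G|_T)\cdot G|_T$ is an integer, which proves the claim.

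Now (N5) gives $3\le h^0(H)\le2+v/(2\tau^2)$. Thus $v\ge72$, a contradiction. ∎

### 4.3. The degree and the index

**Lemma 4.3.** *We have $v=200/3$ and $q=10$. Moreover $h^0(kA)=2+\lfloor k^2/3\rfloor$ for $1\le k\le9$.*

*Proof.* Let $s$ be the least positive integer with $h^0(sA)\ge2$. Lemma 4.2 gives $q/s\ge v/9>7$. Since $h^0(2sA)\ge3$, (N5) gives $(q/s)^2\le2v$. So
$$7<q/s\le12.\tag{3}$$

As $\gamma>16$, inequality (2) gives $\beta_1<4/3$, so $h^0(A)\ge1$. Choose $0\ne x\in H^0(A)$ and $y\in H^0(sA)\setminus\mathbb Cx^s$. The divisor of $x$ is prime, and it is the only prime divisor of class $kA$ with $k<s$, if there is one at all. So every member of the pencil $\langle x^s,y\rangle$ other than $\operatorname{div}x^s$ is prime. It follows that
$$\omega=x^{s+1}\,d(y/x^s)\in H^0\big(W_{\rm reg},\Omega^1((s+1)A)\big)$$
vanishes along no divisor.

*Claim: a torsion-free rank one quotient of $T_W$ with first Chern class $jA$ has $j\ge s+1$.*

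The quotient gives a nonzero section $\eta$ of $\Omega^1(jA)$ on $W_{\rm reg}$. If $\eta\wedge\omega=0$, then $\eta/\omega$ is a regular section of $(j-s-1)A$, so $j\ge s+1$. Otherwise (N3) gives $j+s+1\ge q/2\ge(7s+1)/2$. Then $j\ge(5s-1)/2\ge s+1$. This proves the claim.

By the claim and (3), we have $\theta>1/12$ in (N4). The function $\varphi$ is concave, with
$$\varphi(\tfrac1{12})=\tfrac{41}{144},\qquad\varphi(\tfrac16)=\varphi(\tfrac13)=\tfrac{11}{36}<\tfrac5{16}.$$
Hence $\gamma\ge41v/144>18$. By (2), $0\le\beta_k<1$ for all $0<k<q$. In particular $h^0(A)\ge2$, so $s=1$ and $8\le q\le12$.

The claim now gives $\theta\ge2/q\ge1/6$. So $\gamma\ge11v/36>176/9$, and
$$\sigma+\kappa<40/9.$$
By (N1), the possibilities are as follows. All $b_i$ equal 1.

| $\{r_i\}$ | $\sigma$ | $N=rv$ | pairs $(N,q)$ with $q\mid N$, $8\le q\le12$ |
|---|---|---|---|
| $\emptyset$ | 0 | 66, 68, 70 | (66,11), (70,10) |
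| {2} | 3/2 | 129, 133, 137, 141 | none |
| {3} | 8/3 | 194, 200, 206, 212 | (200,8), (200,10) |
| {4} | 15/4 | 259, 267, 275, 283 | (275,11) |
| {2,2} | 3 | 130, 134, 138, 142 | (130,10) |
| {2,3} | 25/6 | 391, 403, 415, 427 | none |

Each $-rK_W\cdot C$ is a positive integer, so in every row
$$\sum_C(j_C-1/j_C)\le r\kappa<r(40/9-\sigma)\le16/3.$$
Thus every $j_C\le5$, and if one equals 5 then all the others equal 1. Hence $J\mid12$ or $J\mid5$.

For every listed pair except $(200,10)$ we have $\gcd(q,N/q)=1$. Then (N2) gives $q\mid J$ with $q\in\{8,10,11\}$, which is impossible. So $v=200/3$ and $q=10$. The last assertion follows from (N5) and $0\le\beta_k<1$. ∎

### 4.4. Identifying $W$

Let $B=\bigoplus_kH^0(kA)$. It is the ring of functions on the smooth fourfold $U$, the $\mathbb G_m$-torsor over $W_{\rm reg}$ associated with $A$. By Lemma 4.3, the spaces $B_1,B_2,B_3,B_5$ have dimensions $2,3,5,10$.

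Let $x_0,x_1$ be a basis of $B_1$. Then $B_2=\mathbb C[x_0,x_1]_2$. Choose
$$y\in B_3\setminus\mathbb C[x_0,x_1],\qquad z\in B_5\setminus\mathbb C[x_0,x_1,y].$$

We first note:

$(*)$ *If $u\in B_k$ and $dx_0\wedge dx_1\wedge du=0$, then $u\in\mathbb C[x_0,x_1]$.*

Indeed, $u/x_0^k$ is algebraic over $\mathbb C(x_1/x_0)$. The members of $|A|$ are prime, so it lies in that field. Its only pole is along $x_0=0$, of order at most $k$. This proves $(*)$.

Thus $\eta=dx_0\wedge dx_1\wedge dy$ is a nonzero form of weight 5. It vanishes along no divisor. Otherwise we could divide it by a homogeneous element of positive degree and contract with the Euler vector field. This would give a nonzero section of $\Omega^2(kA)$ with $k\le4$, contrary to (N3).

Suppose $\eta\wedge dz=0$. Then $dx_0\wedge dx_1\wedge dz=g\eta$ for a rational function $g$ of weight 2. Since $\eta$ has no divisorial zeros, $g\in B_2=\mathbb C[x_0,x_1]_2$. By $(*)$, $z-gy\in\mathbb C[x_0,x_1]$, contrary to the choice of $z$.

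So $\eta\wedge dz$ is a nonzero 4-form of weight 10. It corresponds to a section of $K_W+10A\sim0$, so it vanishes nowhere. Hence $\phi=(x_0,x_1,y,z)\colon U\to\mathbb A^4$ is étale.

The ring $B$ contains a free graded $\mathbb C[x_0,x_1,y,z]$-module of rank $\deg\phi$. Since $A^3=1/15$, both rings have Hilbert function asymptotic to $k^3/90$. So $\deg\phi=1$, and $\phi$ is an open immersion.

As $B$ has only constant units, the complement of $\phi(U)$ contains no divisor. Therefore $B=\mathbb C[x_0,x_1,y,z]$ and $W\cong\mathbb P(1,1,3,5)$. This proves Proposition 4.1. ∎

## 5. How the degree drops, and the proof of Theorem B

Suppose $X\preceq Z$. Fix a sufficiently divisible $m$. Let $\mathcal M\subseteq|-mK_Z|$ be the linear system given by $R_m(X)$, with general member $D$ and base locus $\mathrm{Bs}$. We use the same letters on each variety $Z$ considered. By formula (1),
$$a(G,X)=a(G,Z)-\tfrac1m\operatorname{ord}_G\mathcal M.$$

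Call $G$ *new over $Z$* if $a(G,X)=0<a(G,Z)$. The following remarks are immediate from this formula and §2.

* If there is no new divisor, then $X=\operatorname{Proj}R(Z)$.
* The centre of a new divisor lies in $\mathrm{Bs}$.
* If $a(G,Z)=0$, the centre of $G$ does not lie in $\mathrm{Bs}$. In particular $\mathcal M$ has no fixed components.
* If $Z'\to Z$ extracts only divisors with $a(G,X)=0$, then $X\preceq Z'$.

**Lemma 5.1.** *Let $G$ be new over $Z$, with centre $c$. Put $L=-K_Z$.*

1. *Suppose $c$ is a curve not contained in $\operatorname{Sing}Z$. Then $\operatorname{mult}_cD=m$, and the divisor obtained by blowing up $c$ is new. If $L$ is nef and $w=L^3-L\cdot c$, then $v(X)\le w$ and $v(X)^2\le w^3/L^3$.*
2. *Suppose $c$ is a smooth point. Then $\operatorname{mult}_cD>m$. If $L^3>8$ and $L\cdot C\ge2\operatorname{mult}_cC$ for all curves $C$, then $v(X)\le L^3-8$.*
3. *If $c$ contains a terminal cyclic quotient singular point, then the exceptional divisor of its Kawamata blow-up is new.*

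*Proof.* For every $\mu>1/m$, the pair $(Z,\mu\mathcal M)$ is not canonical, and $c$ is the centre of a divisor of negative discrepancy. We apply three standard results and let $\mu\to1/m$.

* In case (1), $\operatorname{mult}_cD>1/\mu$.
* In case (2), general members satisfy $\operatorname{mult}_c(D_1\cdot D_2)>4/\mu^2$. This is Pukhlikov's $4n^2$-inequality [Co, Corollary 3.4].
* In case (3), the Kawamata divisor has negative discrepancy for the pair ([Kaw]; see [CPR, §3.4]).

Since $X$ is canonical, this proves (3) and the first assertions of (1).

In case (2), suppose $\operatorname{mult}_cD\le m$. For general surfaces $H_1,H_2$ through $c$, inversion of adjunction shows that $(Z,\frac1mD+H_1+H_2)$ is log canonical at $c$. Then $a(G,X)\ge1$, a contradiction.

It remains to prove the degree bounds. Let $M$ be the pullback of $-K_X$ to a common resolution. The cycle $D_1\cdot D_2$ is the sum of the image of a general curve of class $m^2M^2$ and an effective cycle supported in $\mathrm{Bs}$.

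In case (1), the latter cycle contains $m^2c$. So $M^3\le LM^2\le w$. The Khovanskii–Teissier inequality $(LM^2)^3\ge L^3(M^3)^2$ gives the second bound.

In case (2), let $E$ be the exceptional divisor of the blow-up of $c$. Then $L'=L-2E$ is nef, and $L'^3=L^3-8$. By hypothesis, $L\cdot C-2\operatorname{mult}_cC\ge0$ for the base curves, so
$$m^2L'M^2\le L\cdot D_1\cdot D_2-2\operatorname{mult}_c(D_1\cdot D_2)\le m^2L'^3.$$
Khovanskii–Teissier now gives $M^3\le L'^3$. ∎

**Remark 5.2.** The curve condition in Lemma 5.1(2) holds on $\mathbb P(1,1,a,b)$ with $a\le b\le a+2$, at any point where a coordinate of weight one is nonzero. Indeed, we may assume the point is $(1:0:0:0)$. One of the other three coordinates does not vanish identically on $C$, so $\mathcal O(b)\cdot C\ge\operatorname{mult}_cC$. Finally $a+b+2\ge2b$.

**Proof of Theorem B.** Let $X$ be terminal with $v(X)>62$. By Proposition 3.2 and Lemma 2.1, $X\preceq W$, where $W$ is a $\mathbb Q$-factorial terminal Fano threefold with $\rho(W)=1$ and $v(W)>62$.

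If $W$ is Gorenstein, its degree is even. So the degree is 64 and $W=\mathbb P^3$.

Otherwise we use the inequality $c_1^3<3c_2c_1$ of [LL] and Reid's formula $c_2c_1=24-\sigma$. They give $\sigma<10/3$, so the basket indices are $\{2\}$, $\{3\}$ or $\{2,2\}$. The congruence in (N1) then gives $v(W)\ge125/2$. Hence $W=\mathbb P(1,1,1,2)$ by [Pr2].

Suppose there is a new divisor over $W$, with centre $c$. Lemma 5.1 gives the following.

* If $c$ is a smooth point, then $v(X)\le56$.
* If $c$ is a curve in the smooth locus, then $-K_W\cdot c\ge4$, so $v(X)\le60$.
* If $c$ contains the singular point, then $X\preceq\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(2))$, so $v(X)\le62$.

Each case is a contradiction, so $X\cong W$. ∎

## 6. Proof of Theorem A

Let $v(X)>64$, and let $X\preceq P$ as in Proposition 4.1. Use coordinates $x_0,x_1,y,z$ on $P$. Let $\Gamma=\{x_0=x_1=0\}$, and let $p_y,p_z$ be the coordinate points on $\Gamma$. Binary forms of degree $d$ in $x_0,x_1$ are written $f_d$.

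By Lemma 5.1 and Remark 5.2, the following cannot be centres of new divisors over $P$:

**(a)** a point where a coordinate of weight one is nonzero, since then $v(X)\le v(P)-8\le64$;

**(b)** a curve $c\not\subset\operatorname{Sing}P$ with $-K_P\cdot c\ge6$, when $v(P)=72$, since $66^3/72=3993<64^2$;

**(c)** a curve $c\not\subset\operatorname{Sing}P$ with $-K_P\cdot c\ge10/3$, when $v(P)=200/3$, since $190/3<64$.

### 6.1. The case $P=\mathbb P(1,1,1,3)$

The singular point is the centre of a crepant divisor, so it is not in $\mathrm{Bs}$. Elsewhere $\mathcal O(1)$ is invertible, and $-K_P=\mathcal O(6)$. By (a) and (b) there is no new divisor. So $X\cong P$.

### 6.2. The case $P=\mathbb P(1,1,4,6)$

Here $\operatorname{Sing}P=\Gamma$ and $-K_P\cdot\Gamma=1$. The points $p_y,p_z$ have types $\frac14(1,1,2)$ and $\frac16(1,1,4)$. They are centres of crepant divisors, so they are not in $\mathrm{Bs}$. Away from them $\mathcal O(2)$ is invertible, and $-K_P=\mathcal O(12)$. By (a) and (b), every new divisor is centred at a point of $\Gamma^\circ=\Gamma\setminus\{p_y,p_z\}$.

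If there is no new divisor, then $X\cong P$. Otherwise let $p\in\Gamma^\circ$ be such a centre. After scaling, $p$ is given on $\Gamma$ by $z^2=y^3$.

The open set $\{yz\ne0\}$ is $\Gamma^\circ\times(\mathbb A^2/\pm1)$. Let $Z_0\to P$ be the toric crepant extraction of the divisor $E$ over $\Gamma$. Over this open set, $Z_0$ is the product of $\Gamma^\circ$ with the total space of $\mathcal O_{\mathbb P^1}(-2)$, and $E=\Gamma^\circ\times\mathbb P^1$. Put $C=\{p\}\times\mathbb P^1$.

The divisor $D|_E$ is the pullback of a divisor of degree $m$ on $\Gamma$. So $D$ has multiplicity at most $m$ at each point of $C$. By Lemma 5.1, the centre on $Z_0$ is $C$ itself, and $D|_\Gamma=mp$. In particular every new divisor over $P$ has centre $p$. Moreover
$$X\preceq Z_1:=\operatorname{Bl}_CZ_0.$$

The sections $z^2-y^3$, $yzf_2$ and $f_{12}$ of $-K_{Z_0}$ generate the ideal of $C$. Hence $-K_{Z_1}$ is free, and $(-K_{Z_1})^3=72+2K_{Z_0}\cdot C-2=70$. So $X_{70}=\operatorname{Proj}R(Z_1)$ is a Gorenstein canonical Fano threefold of degree 70.

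We show that there is no new divisor over $Z_1$. Such a divisor would also be new over $P$, so its centre $c$ would lie in the exceptional ruled surface $E_1\to C$.

Let $E'$ be the transform of $E$, and let $\Sigma=E'\cap E_1$, a section of $E_1$. Since $D|_\Gamma=mp$ on $P$, the divisor $D$ on $Z_1$ is disjoint from $\Sigma$. So $D$ contains no ruling of $E_1$. It has degree $m$ on each ruling, hence multiplicity at most $m$ at each point of $E_1$. By Lemma 5.1, $c$ is a curve with $mc\le D|_{E_1}$. Thus $c$ is a section disjoint from $\Sigma$.

The normal bundle of $C$ is $\mathcal O\oplus\mathcal O(-2)$, so such sections are parametrized by $H^0(\mathcal O_{\mathbb P^1}(2))$. They are exactly the curves cut on $E_1$ by the sections $z^2-y^3-yzf_2$ of $-K_{Z_1}$. Let $s$ be the one cutting out $c$.

As sections of $-K_{Z_1}$, the forms $y^2f_4$ and $f_{12}$ vanish on $E_1$, and the former generate the ideal of $E_1$ near $c$. Together with $s$ they have no common zero outside $E_1$. So these sections generate the ideal of $c$.

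Therefore $Z_2=\operatorname{Bl}_cZ_1$ has free anticanonical divisor, and $X\preceq Z_2$. Since $-K_{Z_1}\cdot c=K_{Z_1}^2\cdot E_1=2$, we get
$$v(X)\le(-K_{Z_2})^3=70-2\cdot2-2=64.$$
This is a contradiction. Hence $X\cong X_{70}$.

### 6.3. The case $P=\mathbb P(1,1,3,5)$

The singular points are $p_y$, of type $\frac13(1,1,2)$, and $p_z$, of type $\frac15(1,1,3)$. The point $p_z$ is the centre of a crepant divisor, so it is not in $\mathrm{Bs}$. Away from $p_z$ the sheaf $\mathcal O(3)$ is invertible, and $-K_P=\mathcal O(10)$. So (c) excludes all curves as centres.

Also $\Gamma\not\subset D$ and $D\cdot\Gamma=2m/3$. By Lemma 5.1(2), no smooth point of $P$ on $\Gamma$ is a centre. Together with (a), this shows that every new divisor has centre $p_y$.

**Two blow-ups.** Let $Z_1\to P$ be the Kawamata blow-up of $p_y$, with weights $\frac13(1,1,2)$ on $(x_0,x_1,z)$. Its exceptional divisor is $G_0\cong\mathbb P(1,1,2)$, and $-K_{Z_1}|_{G_0}\equiv\mathcal O(1)$. The only singular point of $Z_1$ on $G_0$ is a point $Q$ of type $\frac12(1,1,1)$.

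The transforms of the three torus-invariant curves through $p_y$ have anticanonical degrees $3$, $3$ and $1/2$, the last being $\Gamma$. So $-K_{Z_1}$ is positive on all invariant curves. Thus $X_{133/2}=Z_1$ is a canonical Fano threefold of degree $200/3-1/6=133/2$.

Let $Z_2\to Z_1$ be the blow-up of $Q$, with exceptional divisor $G_1\cong\mathbb P^2$. Let $G_0'\cong\mathbb F_2$ be the transform of $G_0$. Then $Z_2$ is smooth along $G_0'\cup G_1$. The divisor $-K_{Z_2}$ restricts to the class of a ruling on $G_0'$ and to the class of a line on $G_1$.

The invariant curves through $Q$ are $\Gamma$ and two rulings of $G_0$. Their anticanonical degrees drop from $1/2$ to 0. So $-K_{Z_2}$ is nef, and $X_{66}=\operatorname{Proj}R(Z_2)$ is a Gorenstein canonical Fano threefold of degree $133/2-1/2=66$.

**Descending to $Z_2$.** If there is no new divisor over $P$, then $X\cong P$. Otherwise $X\preceq Z_1$ by Lemma 5.1(3). If there is no new divisor over $Z_1$, then $X\cong X_{133/2}$.

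A new divisor over $Z_1$ is new over $P$, so its centre lies in $G_0$. The divisor $D|_{G_0}\equiv\mathcal O(m)$ has multiplicity at most $m$ at smooth points, as one sees by intersecting with a general member of $|\mathcal O(2)|$ through the point. It cannot contain $mc$ for a curve $c$ avoiding $Q$, because such a curve has class $\mathcal O(d)$ with $d\ge2$. By Lemma 5.1 the centre contains $Q$, and $X\preceq Z_2$.

**There is no new divisor over $Z_2$.** Its centre $c$ would lie in $G_0'\cup G_1$. The restrictions of $-K_{Z_2}$ show that $D$ has multiplicity at most $m$ at each point there. By Lemma 5.1, $c$ is a ruling of $G_0'$ or a line in $G_1$, and
$$R_k(X)\subseteq H^0\big(Z_2,\mathcal I_c^k(-kK_{Z_2})\big)\quad\text{for all }k.\tag{4}$$

If $c$ is a ruling, a linear change of $x_0,x_1$ takes it to $c_1=G_0'\cap\{x_0=0\}$.

If $c$ is a line, it avoids the point $\Gamma\cap G_1$, because $\Gamma\not\subset D$ and $D\cdot\Gamma=0$ on $Z_2$. A one-parameter subgroup of the torus then degenerates $c$ to the opposite invariant line $c_2=G_0'\cap G_1$. The dimension of the right side of (4) cannot decrease under this degeneration.

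So it suffices to count sections for $c_1$ and $c_2$. Consider a monomial $x_0^{e}x_1^{e'}y^iz^j$ of degree $10k$. By formula (1),
$$\operatorname{ord}_{G_0}=\frac{e+e'+2j-k}3=3k-i-j,\qquad \operatorname{ord}_{G_1}=\frac{e+e'+\operatorname{ord}_{G_0}-k}2=6k-2i-3j.$$
Thus $R_k(Z_2)$ has a basis indexed by the lattice points of $k\Delta$, where
$$\Delta=\{(e,i,j):\ i,j\ge0,\quad 2i+3j\le6,\quad 0\le e\le10-3i-5j\}.$$
The normalized volume of $\Delta$, meaning six times its Euclidean volume, is 66.

For $c_1$, the vanishing condition in (4) is $e+(3-i-j)\ge1$. It removes the simplex with vertices $(0,3,0)$, $(0,2,0)$, $(1,3,0)$, $(0,0,2)$. This simplex has normalized volume 2, leaving 64.

For $c_2$, the condition is $(3-i-j)+(6-2i-3j)\ge1$, that is, $3i+4j\le8$. The remaining polytope lies over the triangle with vertices $(0,0)$, $(8/3,0)$, $(0,2)$, where it has heights $10$, $2$, $0$. Its normalized volume is
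$$6\cdot\frac83\cdot\frac{10+2+0}3=64.$$

In both cases $v(X)\le64$, a contradiction. Hence $X\cong X_{66}$.

So $X$ is one of the six threefolds listed. Each of them is a canonical Fano threefold of the stated degree, by the constructions above. They are distinguished by their degrees, except for the two of degree 72, whose singular loci have different dimensions. ∎
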